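# Multiple points in arbitrary corank: the Marar–Mond criterion and vanishing homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach symmetric multiple point spaces to holomorphic maps $X^n\to Y^p$, $n<p$, of any corank. Their smoothness characterises stability if and only if $(n,p)$ are nice dimensions. This removes the corank one hypothesis from the criterion of Marar and Mond, in the largest possible range. In the same range, we show that instability is detected by the alternating homology of the multiple point spaces, or by multiple points in negative expected dimension. We also give a formula for the ranks of this homology.

## Introduction

For a germ $f\colon(\mathbb C^n,0)\to(\mathbb C^p,0)$ of corank one, with $n<p$, the multiple point spaces $D^r(f)$ control both stability and topology. Marar and Mond [MM] proved that $f$ is stable if and only if every $D^r(f)$ is empty or smooth of dimension
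$$d_r=nr-p(r-1),$$
and that $f$ is finitely determined if and only if this holds away from the origin. Goryunov and Mond [GM] expressed the homology of the image of a stable perturbation through the alternating homology of these spaces, and computed it from the weights and degrees in the weighted homogeneous case.

In higher corank, neither of the usual constructions behaves in this way. The spaces $D^r(f)\subseteq X^r$ are singular even for stable maps [NP1]. Kleiman's iterated spaces $K_r$ [K1] work well for $r=2$, where they agree with Ronga's space [Ro]. But Nuño-Ballesteros and Peñafort Sanchis [NP2], who found equations for all $K_r$, showed that at points of corank $\ge2$ they acquire excess components, lose their symmetry and disagree with the multiple points in the target. They also announced a criterion for finite determinacy in a certain range of dimensions.

We work with spaces $M_r(f)$ defined by $p(r-1)$ equations in a smooth, $S_r$-equivariant modification of $X^r$. They equal $D^r(f)$ in corank one and $K_2$ for $r=2$. Our main result, Theorem 4.1, says that in Mather's nice dimensions, and for any corank,
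$$f\text{ is stable}\iff\text{every }M_r(f)\text{ is empty or smooth of dimension }d_r.$$
The criterion for finite determinacy follows. By Theorem 7.1, the equivalence fails for every other pair $n<p$. The modification of $X^r$ uses resolution of singularities, so it is not explicit. However, a version of the criterion holds for arbitrary log resolutions, and the results described next do not depend on any resolution.

For a finitely determined germ, let $\mu_r(f)$ be the rank of the alternating homology of the $r$th multiple point space of a stable perturbation. Theorem 5.2 says that, in the nice dimensions, $f$ is stable if and only if $\mu_r(f)=0$ whenever $d_r\geq 0$ and $M_r(f)=\emptyset$ whenever $d_r<0$. In particular, if $p-n$ divides $p$, every unstable germ has vanishing homology in its image. For $p=n+1$ this gives a new proof, for mono-germs, of the weak Mond conjecture established by Giménez Conejero and Nuño-Ballesteros [GN].

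Theorem 6.1 expresses $\mu_r(f)$ as an Euler number, defined without perturbing $f$. For weighted homogeneous germs it becomes a tautological integral
$$\mu_r(f)=\int_{H_r}e(\mathcal E)\,c_{d_r}(\mathcal V^*-\mathcal E^*)$$
over the smoothable component $H_r$ of the Hilbert scheme of points. In corank two this is an explicit sum over the partitions of $r$. Mond [Mo] computed these ranks for two germs of corank two. For $p=n+1$, formulas for their sum, the image Milnor number, were obtained by interpolation in [O1, PP, KR1].

The use of Hilbert schemes for multiple points is due to Kleiman [K2] and Gaffney [Ga], among others; see also [BS, O2]. A resolution of the kind we use appears in [AL]. The implication from stability to smoothness is a short argument in this tradition, and our contribution to the criterion is the converse.

The main tool is suggested by Stapleton's theorem [St] that, on the Hilbert scheme of a surface, the nonreduced subschemes form a free divisor whose logarithmic tangent bundle is tautological. We show that enough of this structure survives on the singular space $H_r$, in any dimension. We then use the vector fields which annihilate the equation of the divisor, as Damon and Mond did for discriminants [DM].

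Sections 1 to 3 introduce the spaces and prove the key existence statement, Theorem 3.6. The results above occupy Sections 4 to 7. The facts we need about algebras of small length are proved in Appendix A.

## 1. Preliminaries

### Terminology

Throughout, $f\colon X\to Y$ is a holomorphic map between manifolds of dimensions $1\le n<p$, and $\ell=p-n$. Thus $d_r=n-\ell(r-1)$.

A *subscheme* $Z\subset X$ is a closed complex subspace of finite length, with ideal $I_Z$ and algebra $\mathcal O_Z$. It is *curvilinear* if its components have embedding dimension $\le1$. A local algebra is *graded* if it admits a grading by nonnegative integers whose part of degree zero is $\mathbb C$.

We call $f$ *stable* if its multi-germ at every finite subset of a fibre is stable. By Mather's criterion, a multi-germ with target point $y$ is stable if and only if
$$tf(\theta_X)+f^*\mathfrak m_y\,\theta(f)+\mathbb C^p=\theta(f).\tag{1}$$
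By the Mather–Gaffney criterion, a finite multi-germ is finitely $\mathcal A$-determined if and only if it has a representative which is stable away from $y$. See [Ma, MN].

### The nice dimensions

The pair $(n,p)$ is *nice* if $\ell\le3$ and $n\le6\ell+8$, or if $\ell\ge4$ and $n\le6\ell+7$. We use Mather's classification in the following form; see [Ma], and [MN, Theorem 7.6] for the gradings.

**Theorem 1.1** (Mather). *The pair $(n,p)$ is nice if and only if, for all $k$, every irreducible $\mathcal K$-invariant constructible subset of $J^k(n,p)$ of codimension $\le n$ has a dense orbit. In that case, a finite germ whose $\mathcal K$-orbit has codimension $\le n$ has a graded local algebra.*

### The Hilbert scheme

Let $H_r=H_r(X)$ be the closure, with reduced structure, of the set of reduced subschemes in the Hilbert scheme (Douady space) of $r$ points of $X$. It has pure dimension $nr$, and its points are the *smoothable* subschemes.

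Near a given subscheme we may assume that $X$ is open in $\mathbb C^n$, and choose functions $e_0=1,e_1,\dots,e_{r-1}$ which restrict to a basis of $\mathcal O_Z$ for all nearby $Z$. The *discriminant*
$$\delta(Z)=\det\big(\operatorname{tr}_{\mathcal O_Z}(e_ie_j)\big)$$
vanishes exactly at the nonreduced subschemes. Globally, $\delta$ is a section of a line bundle.

Let $\mathcal V$ be the vector bundle of rank $nr$ on $H_r$ with fibres $\mathcal V_Z=\theta_X\otimes\mathcal O_Z$. The flow of a vector field $v$ on $X$ induces a vector field $\tilde v$ on $H_r$. Its value at $Z$ is the homomorphism $g\mapsto v(g)|_Z$ in the tangent space $\operatorname{Hom}(I_Z,\mathcal O_Z)$ of the Hilbert scheme. So $\tilde v(Z)$ depends only on the class of $v$ in $\mathcal V_Z$, and the kernel of $v\mapsto\tilde v(Z)$ is $\operatorname{Der}\mathcal O_Z\subseteq\mathcal V_Z$.

The subschemes isomorphic to $Z$ form a manifold of dimension $nr-\dim\operatorname{Der}\mathcal O_Z$, the *class* of $Z$, whose tangent space consists of the vectors $\tilde v(Z)$. In particular, $\mathcal V$ is the tangent bundle of $H_r$ over the reduced subschemes.

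**Lemma 1.2.** *In the local setting above, there is a holomorphic section $\vartheta$ of $\mathcal V^*$ with $\tilde v(\delta)=\vartheta(v)\,\delta$. If $Z$ is nonreduced and has graded components, then $\vartheta$ does not vanish on $\operatorname{Der}\mathcal O_Z$.*

*Proof.* Let $\varphi_s$ be the flow of $v$, and let $A_s$ be the matrix expressing the functions $e_j\circ\varphi_s|_Z$ in the basis $e_i|_Z$. Then $\delta(\varphi_sZ)=\det(A_s)^2\delta(Z)$. So we may take $\vartheta(v)$ to be twice the trace of the linear map $e_j|_Z\mapsto v(e_j)|_Z$. For the Euler derivation of a grading, this is twice the sum of the degrees of a homogeneous basis of $\mathcal O_Z$, which is positive. ∎

## 2. The multiple point spaces $M_r$

Let $H_r(f)\subseteq H_r$ be the closed subspace of those $Z$ on which $f$ is constant, that is, which are subschemes of a fibre. In local coordinates on $Y$, it is the zero locus of the section
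$$\sigma_f(Z)=[f|_Z]$$
of the bundle $\mathcal E$ of rank $p(r-1)$ with fibres $\mathcal E_Z=\mathcal O_Z^p/\mathbb C^p$. The components of $\sigma_f$ are the coefficients of $e_1,\dots,e_{r-1}$ in $f|_Z$. At reduced subschemes, Cramer's rule writes them as quotients of generalised Vandermonde determinants, as in [Ha].

We write $U_r(f)\subseteq H_r(f)$ for the open subspace of reduced subschemes. Its points are the unordered strict $r$-tuple points of $f$.

Let $\widehat H_r\subset H_r\times X^r$ be the closure of the set of pairs $(\{x_1,\dots,x_r\},(x_1,\dots,x_r))$, with the $x_i$ distinct. Let $C^0\subset H_r$ be the set of noncurvilinear subschemes. Inductively, obtain $C^{j+1}$ from $C^j$ by removing the points near which $C^j$ is smooth and $\dim\operatorname{Der}\mathcal O_Z$ is constant on $C^j$. These are reduced closed analytic subspaces of decreasing dimension.

**Definition 2.1.** Blow up $\widehat H_r$ along the product of the ideals of the $C^j$. The *universal space* $R_r$ is the functorial desingularisation [Te] of the result. With $\pi\colon R_r\to H_r$ the natural map, the *$r$th multiple point space* of $f$ is
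$$M_r(f)=\pi^{-1}(H_r(f)).$$

Recall that functorial desingularisation is proper, is an isomorphism over the smooth locus, and commutes with smooth morphisms.

**Proposition 2.2.**

1. *The manifold $R_r$ has an $S_r$-action which preserves $M_r(f)$. The map $R_r\to X^r$ is proper, equivariant and an isomorphism away from the diagonals.*
2. *The vector fields $\tilde v$ lift to $R_r$.*
3. *The space $M_r(f)$ is locally defined by $p(r-1)$ equations. It is empty or smooth of dimension $d_r$ if and only if $\pi^*\sigma_f$ is transverse to the zero section.*
4. *Over the curvilinear subschemes, $R_r=\widehat H_r$. We have $M_2(f)=K_2(f)$, and $M_r(f)=D^r(f)$ if $f$ has corank $\le1$.*

*Proof.* Permutations and local flows preserve $\widehat H_r$ and the centre of the blowup, so (1) and (2) follow by functoriality. Item (3) is clear.

For (4), it is enough to consider a curvilinear subscheme with one component. In suitable coordinates $(u,y)\in\mathbb C^{n-1}\times\mathbb C$, the nearby subschemes are given by
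$$\textstyle\prod_{i=1}^r(y-y_i)=0,\qquad u=g(y),$$
where $g$ is a polynomial map of degree $<r$. The $y_i$ and the coefficients of $g$ are coordinates on $\widehat H_r$, which is therefore smooth. If $f=(u,h(u,y))$, then $\sigma_f=0$ says that $g$ is constant and that the divided differences of $h$ vanish. These are the equations of $D^r(f)$. For $r=2$, the same coordinates are the charts of the blowup of the diagonal, and $\sigma_f=(f(x_2)-f(x_1))/(y_2-y_1)$ gives the equations of $K_2$ found in [NP2]. ∎

**Definition 2.3.** A *log model* is a proper modification $R\to\widehat H_r$, with $R$ smooth, which is an isomorphism over $\{\delta\neq0\}$ and in which $\{\delta=0\}$ is a simple normal crossing divisor. We say that $f$ is *transverse on $R$* if the pullback of $\sigma_f$ is transverse to the zero section on every stratum defined by this divisor, including the open one.

Functorial principalisation of the ideal of $\delta$ on $R_r$ gives a log model to which all the $\tilde v$ lift. We call such log models *natural*.

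## 3. Stability along subschemes

**Definition 3.1.** Let $Z$ be a subscheme of a fibre of $f$, smoothable or not. We say that $f$ is *stable along $Z$* if the linear map
$$D_Zf\colon\theta_X\otimes\mathcal O_Z\to\mathcal O_Z^p/\mathbb C^p,\qquad v\mapsto[df(v)],$$
is surjective. An *obstruction* is a nonzero linear form $\xi$ on $\mathcal O_Z^p/\mathbb C^p$ with $\xi\circ D_Zf=0$. We call $Z$ *critical* if $f$ is unstable along $Z$ and stable along all proper subschemes of $Z$.

A linear form $\xi$ on $\mathcal O_Z^p$ has *full support* if it annihilates $J\mathcal O_Z^p$ for no nonzero ideal $J$. This says that $a\mapsto\xi(a\,\cdot)$ is injective, so it is an open condition on $(Z,\xi)$. All obstructions along a critical subscheme have full support.

Stability along $Z$ passes to the subschemes of $Z$. Since $\operatorname{Der}\mathcal O_Z\subseteq\ker D_Zf$, stability along a subscheme of length $r$ implies
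$$\dim\operatorname{Der}\mathcal O_Z\le d_r.\tag{2}$$
For $Z\in H_r(f)$, differentiating $f\circ\varphi_s|_Z$ gives
$$\tilde v(\sigma_f)(Z)=D_Zf(v).\tag{3}$$

**Proposition 3.2.** *A map is stable if and only if it has no critical subschemes.*

*Proof.* If $f$ is stable, reduce (1) modulo $I_Z$. Conversely, a map without critical subschemes is stable along all subschemes of its fibres. By (2) their lengths are bounded, so the fibres are finite, and stability along the fibres gives (1). ∎

**Corollary 3.3.** *Let $f$ be stable, in any dimensions $n<p$. Then every $M_r(f)$ is empty or smooth of dimension $d_r$, and $f$ is transverse on every natural log model.*

*Proof.* The lifts of the $\tilde v$ are tangent to the strata, because their flows preserve $\{\delta=0\}$. Now apply (3). ∎

There are two difficulties with the converse. A critical subscheme might not be smoothable, and the $\tilde v$ do not span the tangent spaces of a resolution. We deal with them by controlling the algebras which can occur.

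**Definition 3.4.** A subscheme is *small* if each of its components satisfies one of the following conditions:

- it is curvilinear;
- it has length $\le6$;
- it has length $\le8$ and, in case $\ell\le3$, embedding dimension $\le3$.

Smallness is an open condition, since the length and embedding dimension of components cannot increase under small deformations.

**Proposition 3.5.** *Assume that $(n,p)$ is nice.*

1. *Critical subschemes are small and smoothable.*
2. *If $f$ is stable along $Z$, then $Z$ is smoothable and has graded components.*
3. *Let $d_r\ge0$. Apart from a constructible set of dimension $<p(r-1)$, the small subschemes of length $r$ of $\mathbb C^n$ lie in finitely many classes.*
4. *The small noncurvilinear subschemes of length $r$ form a set of dimension $\le nr-2$.*

*Proof.* See Appendix A. ∎

The next result shows that every critical subscheme with $d_r\geq0$ is a limit of critical points of the discriminant on spaces of strict multiple points. The statement is local, so let $X\subseteq\mathbb C^n$ and $Y=\mathbb C^p$. Let $T$ be the space of polynomial maps $\mathbb C^n\to\mathbb C^p$ of degree $\le N$, where $N\ge2r$, and put $f_t=f+t$. The restriction $T\to(\mathcal O_X/I_Z^2)^p$ is onto for every $Z$ of length $r$. Hence
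$$\mathcal H=\{(Z,t)\in H_r\times T\mid Z\in H_r(f_t)\}$$
is an affine bundle over $H_r$, of pure dimension $d_r+\dim T$.

**Theorem 3.6.** *Let $(n,p)$ be nice, and let $Z$ be a critical subscheme of length $r$, with $d_r\ge0$. There is a holomorphic arc $(Z_s,t_s)$ in $\mathcal H$, starting at $(Z,0)$, such that for $s\ne0$:*

1. *$Z_s$ is reduced, and $f_{t_s}$ is stable along $Z_s$;*
2. *$Z_s$ is a critical point of the restriction of $\delta$ to $U_r(f_{t_s})$.*

*Proof.* By Proposition 3.5(1), the point $(Z,0)$ lies in $\mathcal H$. We work in a neighbourhood of it in which all subschemes are small and all obstructions have full support. The second condition can be achieved because the obstructions, up to scalars, form a closed subset of a projective bundle.

**Step 1:** *The analytic set $\Sigma$ of pairs $(Z',t)\in\mathcal H$ with $f_t$ unstable along $Z'$ has dimension $<\dim T$.*

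The fibres of $\mathcal H\to H_r$ have dimension $\dim T-p(r-1)$. So the whole part of $\mathcal H$ over the exceptional set of Proposition 3.5(3) has dimension $<\dim T$. It remains to consider the part of $\Sigma$ over a single class $O$.

Fix $Z'\in O$ and a form $\xi\in\mathcal E_{Z'}^*$ with full support. Consider the pairing
$$(I_{Z'}/I_{Z'}^2)^p\times\mathcal V_{Z'}\to\mathbb C,\qquad(g,v)\mapsto\xi(v(g)).$$
For each $v$, the set $v(I_{Z'})$ is an ideal of $\mathcal O_{Z'}$. Since $\xi$ has full support, $v$ lies in the kernel of the pairing exactly when this ideal is zero, that is, when $v\in\operatorname{Der}\mathcal O_{Z'}$. Thus the pairing has rank $\dim O$.

Consequently, the $t$ for which $f_t$ is constant on $Z'$ and has $\xi$ as an obstruction form an affine subspace of $T$ which is empty or has codimension $p(r-1)+\dim O$. Letting $Z'$ and $[\xi]$ vary, we bound the dimension by
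$$\dim O+\big(p(r-1)-1\big)+\big(\dim T-p(r-1)-\dim O\big)=\dim T-1.$$

**Step 2:** *Construction of the arc.*

Let $\Gamma\subseteq\mathcal H$ be the locus where
$$(Df_t,\vartheta)\colon\mathcal V\to\mathcal E\oplus\mathcal O$$
is not surjective. It contains $(Z,0)$. The bundles have ranks $nr$ and $p(r-1)+1$, so the bound on the height of determinantal ideals gives $\operatorname{codim}\Gamma\le d_r$ at every point of $\Gamma$. (For $d_r=0$ we have $\Gamma=\mathcal H$.) Hence $\Gamma$ has dimension $\ge\dim T$ at $(Z,0)$. By Step 1, it contains an arc which lies outside $\Sigma$ for $s\ne0$.

For $s\neq0$, the map $D_{Z_s}f_{t_s}$ is surjective, so $\vartheta$ vanishes on its kernel, and in particular on $\operatorname{Der}\mathcal O_{Z_s}$. By Proposition 3.5(2) and Lemma 1.2, $Z_s$ is reduced. By (3), this kernel is then the tangent space of $U_r(f_{t_s})$, and on it $\vartheta=d\log\delta$. ∎

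## 4. The Marar–Mond criterion

**Theorem 4.1.** *Let $(n,p)$ be nice. For a holomorphic map $f\colon X\to Y$ of any corank, the following are equivalent:*

1. *$f$ is stable.*
2. *For every $r\ge2$, the space $M_r(f)$ is empty or smooth of dimension $d_r$.*
3. *For every $r\ge2$, the map $f$ is transverse on some log model of $\widehat H_r$.*

*Proof.* By Corollary 3.3, the first condition implies the other two. Assume that $f$ is unstable. By Proposition 3.2 it has a critical subscheme $Z$, of some length $r\ge2$, and $Z\in H_r(f)$ by Proposition 3.5(1). We show that the second and third conditions fail over $Z$. This is clear if $d_r<0$, so let $d_r\ge0$.

**Failure of the second condition.** We look for a nontrivial linear combination $h$ of the components of $\sigma_f$ such that $h\circ\pi$ has a critical point over $Z$.

Suppose that $Z$ is curvilinear. Let $h$ be given by an obstruction, and let $b\in R_r$ lie over $Z$. By (3), $dh$ vanishes on the tangent space to the class of $Z$. In the coordinates of Proposition 2.2, the fixed locus of the stabiliser of $b$ in $S_r$ maps into this class. So $d(h\circ\pi)_b$ is an invariant linear form which vanishes on the invariant vectors. It is therefore zero.

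Now suppose that $Z$ lies in $S=C^j\setminus C^{j+1}$. We claim that $\sigma_f|_S$ is not a submersion at $Z$. This is obvious if $\dim_ZS<p(r-1)$. Otherwise, by Proposition 3.5(3), some class meets a small neighbourhood of $Z$ in $S$ in a set of full dimension. Since $\dim\operatorname{Der}$ is locally constant on $S$, we get
$$\dim_ZS\le nr-\dim\operatorname{Der}\mathcal O_Z.$$
The fields $\tilde v$ are tangent to $S$, so they span $T_ZS$. The claim now follows from (3).

We can thus choose $h=h_1+h_2$, with $h_1$ in the ideal $I$ of $C^j$ and $h_2\in\mathfrak m_Z^2$. The map $\pi$ factors through a surjection onto the blowup of $I$. By Proposition 3.5(4), the fibre of this blowup over $Z$ is a projective variety of positive dimension. So the section of $\mathcal O(1)$ defined by $h_1$ vanishes at some point of it. At a point $b\in R_r$ above that point, $h_1\circ\pi$ is the product of a local generator of $I\mathcal O_{R_r}$ and a function vanishing at $b$. Hence $h\circ\pi\in\mathfrak m_b^2$.

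**Failure of the third condition.** If $Z$ is reduced, this follows at once from (3). Otherwise, suppose that $f$ is transverse on a log model $R$. After a ramified change of parameter, the arc of Theorem 3.6 lifts to an arc in $R\times T$, starting at a point $(b,0)$. Near $b$, write
$$\delta=\text{unit}\cdot z_1^{a_1}\cdots z_k^{a_k},\qquad k\geq1,\quad a_i>0.$$
By transversality, the $z_i$, the components of $\sigma_{f_t}$ and the coordinates of $T$ are part of a coordinate system on $R\times T$. In this system, the field $w=z_1\,\partial/\partial z_1$ annihilates $t$ and $\sigma_{f_t}$. Also, $w(\log\delta)$ is holomorphic and takes the value $a_1$ at $(b,0)$. So, near $(b,0)$, the function $\delta$ has no critical points on the strict multiple point spaces of the $f_t$. This contradicts the choice of the arc. ∎

The Mather–Gaffney criterion now gives the second half of the Marar–Mond theorem.

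**Corollary 4.2.** *In the nice dimensions, a finite multi-germ $f\colon(\mathbb C^n,S)\to(\mathbb C^p,0)$ is finitely $\mathcal A$-determined if and only if, for a small representative, every $M_r(f)$ is empty or smooth of dimension $d_r$ away from its compact fibre over $0$.*

**Remark 4.3.** By (2), a critical subscheme has length at most $p/\ell+1$, so only these values of $r$ need to be checked. For a stable map in the nice dimensions, Proposition 3.5(2) shows that the image of $M_r(f)$ in $Y$ is the set of points whose fibre has length $\ge r$. This is the set defined by the Fitting ideals. Thus, for such maps, none of the three pathologies of $K_r$ described in [NP2] occurs for $M_r$.

## 5. Vanishing homology

In this section and the next, $(n,p)$ is nice and $f\colon(\mathbb C^n,0)\to(\mathbb C^p,0)$ is finitely determined. We may take $f$ to be polynomial.

We use the standard setting of disentanglements [MN, Ho]. Fix a small closed ball $B\subset\mathbb C^p$ of radius $\epsilon$, take $N$ large, and replace $T$ by a small neighbourhood of $0$. Each $f_t$ is regarded as a finite map $f_t^{-1}(B)\to B$. It is unstable over at most finitely many points, and it is stable for generic $t$. Along $\partial B$ the family is locally topologically trivial. The image of a generic $f_t$ is the *disentanglement* of $f$.

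For $r\ge2$, the alternating cohomology of the $r$th multiple point space of $f_t$ is $H^*(B,\bigwedge^rf_{t*}\mathbb C)$. Its Euler characteristic is
$$\chi_r(t)=\chi(U_r(f_t)).$$
This is a constructible function of $t$. For $t=0$ the cohomology vanishes, by the conic structure of $f$. The following lemma is essentially due to Houston [Ho]; the argument by perverse sheaves follows [LPZ].

**Lemma 5.1.** *Let $d_r\ge0$, and let $t(s)$ be a holomorphic arc in $T$. For small $s\ne0$,*
$$(-1)^{d_r}\chi_r(t(s))\ge(-1)^{d_r}\chi_r(t(0)).$$
*If $t(0)=0$, then the alternating cohomology for $f_{t(s)}$ is concentrated in degree $d_r$.*

*Proof.* Let $G(x,s)=(f_{t(s)}(x),s)$. The sheaf $\bigwedge^rG_*\mathbb C$ is supported in dimension $\le d_r+1$. It is also a direct summand of a finite direct image of the constant sheaf on the $r$-fold fibre product of $G$. This fibre product is defined by $p(r-1)$ equations in a manifold of dimension $nr+1$. These two facts give the support and cosupport conditions, so $\bigwedge^rG_*\mathbb C[d_r+1]$ is perverse.

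The vanishing cycles with respect to $s$ are supported at finitely many points. So the relative cohomology of the special and the nearby fibre is concentrated in a single degree, corresponding to $H^{d_r}$ of the nearby fibre. Both statements follow. ∎

For $d_r\ge0$, the *$r$th alternating Milnor number* of $f$ is
$$\mu_r(f)=\dim H^{d_r}\big(B,\textstyle\bigwedge^rf_{t*}\mathbb C\big)=(-1)^{d_r}\chi_r(t),\qquad t\text{ generic}.$$
By [GM, Ho], the $i$th reduced Betti number of the disentanglement is the sum of the $\mu_r(f)$ with $d_r+r-1=i$.

**Theorem 5.2.** *If $f$ has a critical subscheme of length $r$, with $d_r\ge0$, then $\mu_r(f)>0$. Consequently, $f$ is stable if and only if $\mu_r(f)=0$ for all $r\geq2$ with $d_r\ge0$, and $M_r(f)=\emptyset$ for all $r$ with $d_r<0$.*

We need two facts about microsupports. Let $\mathcal H$ be a closed subvariety of a smooth variety, and let $\delta$ be a regular function such that $\mathcal H^\circ=\mathcal H\setminus\{\delta=0\}$ is smooth of pure dimension. Let $\mathcal G$ be the extension by zero of a nonzero local system on $\mathcal H^\circ$. It is perverse up to a shift.

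**(V1)** The microsupport $SS(\mathcal G)$ consists of the limits of covectors $\zeta_i$, based at points of $\mathcal H^\circ$, whose restrictions to $\mathcal H^\circ$ are $a_i\,d\log\delta$ with $a_i\to0$ [Gi, Theorem 3.2].

**(V2)** The vanishing cycles of $\mathcal G$ with respect to a function $\phi$ are supported on the set where $d\phi\in SS(\mathcal G)$. At an isolated point of this set their Euler characteristic is, up to sign, the intersection number of the graph of $d\phi$ with the characteristic cycle [Gi, Sa]. This number is nonzero, because the characteristic cycle of a perverse sheaf is effective.

*Proof of Theorem 5.2.* The second statement follows from the first and from Propositions 3.2 and 3.5(1). Let $Z$ be critical of length $r$. It is supported at the origin, so it is nonreduced.

Embed $H_r$ in a smooth variety $A$, so that the space $\mathcal H$ of Section 3 lies in $A\times T$. Let $\mathcal G$ be the extension by zero of the sign local system on $\mathcal H^\circ$. The map $(Z',t)\mapsto(f_t(Z'),t)$ is proper over $B\times T$, and the direct image of $\mathcal G$ restricts to $\bigwedge^rf_{t*}\mathbb C$ on $B\times\{t\}$. With $T^\vee$ the dual of the space of polynomial maps, put
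$$\Lambda=\{(x,\eta)\in\mathcal H\times T^\vee\mid(0,\eta)\in SS(\mathcal G)_x\}.$$

**Step 1:** *If $((Z',t),\eta)\in\Lambda$ and $\eta\ne0$, then $\eta(\tau)=\xi(\tau|_{Z'})$ for an obstruction $\xi$ of $f_t$ along $Z'$.*

The map $(v,\tau)\mapsto Df_t(v)+[\tau|_{Z'}]$ is a surjection of vector bundles on $\mathcal H$, with target $\mathcal E$. Its kernel $\mathcal W$ is a vector bundle which extends the tangent bundle of $\mathcal H^\circ$. On a local section $(v,\tau)$ of $\mathcal W$, the covectors in (V1) take the values $a_i\vartheta(v)$, which tend to zero. So the form $(v,\tau)\mapsto\eta(\tau)$ vanishes on the fibre of $\mathcal W$ and factors through $\mathcal E_{Z'}$. This is the assertion.

**Step 2:** *There is $\eta\ne0$ with $((Z,0),\eta)\in\Lambda$.*

At the points $(Z_s,t_s)$ of Theorem 3.6, the projection $\mathcal H^\circ\to T$ is a submersion and $d\log\delta$ vanishes on its fibres. So $d\log\delta$ is the pullback of some $\eta_s\in T^\vee$. Evaluating on the velocity of the arc gives
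$$\frac{d}{ds}\log\delta(Z_s)=\eta_s\Big(\frac{dt_s}{ds}\Big).$$
The left side has a pole at $s=0$, so $\|\eta_s\|\to\infty$. By (V1), any limit $\eta$ of $\eta_s/\|\eta_s\|$ has the required property.

**Step 3:** *For this $\eta$, the subscheme $Z$ is the only $Z'$ with $((Z',0),\eta)\in\Lambda$.*

By Step 1, $\eta$ is induced by obstructions $\xi$ along $Z$ and $\xi'$ along $Z'$. Polynomials of degree $\le N$ surject onto $\mathcal O_{Z\cup Z'}$, so $\xi$ and $\xi'$ agree as forms on $\mathcal O_X^p$. Thus $\xi$ annihilates $I_{Z'}\mathcal O_Z^p$. Since $\xi$ has full support, $Z\subseteq Z'$, and the two have the same length.

**Step 4:** *Conclusion.*

By Step 3, the projection $\Lambda\to T^*T$ is finite at $((Z,0),\eta)$. Its image is isotropic [KS, Section 8.3], so it has dimension $\le\dim T$. Let $\psi$ be the sum of $\eta$ and a generic quadratic form. The graph of $d\psi$ is a generic Lagrangian affine subspace through $(0,\eta)$, so this point is isolated in its intersection with the image.

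By (V2) and Step 3, the vanishing cycles of $\mathcal G$ with respect to $\psi(t)$, restricted to $t=0$, are supported at $Z$ and have nonzero Euler characteristic. Vanishing cycles commute with proper direct images, and there are none along $\partial B$, because $\psi$ is a submersion. Taking the direct image to $T$, we obtain
$$\int_{F_\psi}\chi_r\,d\chi\ne\chi_r(0)=0,$$
where $F_\psi$ is the Milnor fibre of $\psi$ at $0$.

So $\chi_r$ does not vanish identically near $0$, and there is an arc from $0$ along which it is nonzero. By Lemma 5.1, $(-1)^{d_r}\chi_r$ is positive on this arc. By the same lemma, its generic value is positive too. ∎

**Corollary 5.3.** *Assume that $p-n$ divides $p$. Then $f$ is stable if and only if its disentanglement is rationally acyclic.*

*Proof.* A stable germ has a contractible disentanglement. For the converse, let $m=p/\ell$, so that $m\geq2$ and $d_m=0$. A local algebra of length $m$ has nonzero derivations. By (2), $f$ is unstable along every subscheme of length $m$ of $f^{-1}(0)$. So critical subschemes have length $r\le m$, and Theorem 5.2 applies to them. ∎

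Some hypothesis on $(n,p)$ is needed here, as the curve $x\mapsto(x^2,x^3,0)$ shows.

## 6. A formula for the alternating Milnor numbers

Let $y_t(Z)\in\mathbb C^p$ be $1/r$ times the trace of $f_t$ on $\mathcal O_Z$. On $H_r(f_t)$, this is the value of $f_t$ on $Z$. Put $\varrho_t=\|y_t\|^2$, and let $\omega_t$ be the continuous section of $\mathcal V^*$ given by $\omega_t(v)=\partial\varrho_t(\tilde v)$.

Let $\mathbb P\to H_r$ be the bundle of lines in $\mathcal E^*\oplus\mathcal O$. The formula
$$s_t(Z,[\xi:a])=\big(\sigma_{f_t}(Z),\ a\,\omega_t-\xi\circ D_Zf_t\big)$$
defines a continuous section of $\mathcal E\oplus\mathcal V^*(1)$. The rank of this bundle is $\dim\mathbb P$.

The section $s_0$ has no zeros with $0<\varrho_0\le\epsilon^2$. Indeed, at such a zero $f$ would be stable along $Z$, so $a\ne0$ and $\omega_0$ would vanish on $\ker D_Zf$. But small spheres are transverse to the stratification by stable types. So near $f(Z)$ there is a liftable vector field transverse to the sphere, and its lift $v$ satisfies $D_Zf(v)=0$ and $\omega_0(v)\ne0$.

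We can therefore define $e_r(f)\in\mathbb Z$ by localising the Euler class at the compact set of zeros of $s_0$ over the origin, and evaluating it on the fundamental class of $\mathbb P$.

**Theorem 6.1.** *For all $r\ge2$ with $d_r\ge0$, we have $\mu_r(f)=e_r(f)$.*

*Proof.* For small $t$, the zeros of $s_t$ in $\{\varrho_t\le\epsilon^2\}$ form a compact set which avoids $\varrho_t=\epsilon^2$. By homotopy invariance, we may compute $e_r(f)$ with a generic $t$.

Choose a Hermitian metric on the line bundle of $\delta$. By Lemma 1.2, the form $\partial\log\|\delta\|^2$ extends to a continuous section $\Theta$ of $\mathcal V^*$, which agrees with $\vartheta$ on each $\operatorname{Der}\mathcal O_Z$. In the definition of $s_t$, replace $\omega_t$ by
$$\Omega=\omega_t-(\epsilon^2-\varrho_t)\,\Theta.$$
This changes nothing on $\varrho_t=\epsilon^2$, so it does not change the Euler number.

Since $f_t$ is stable, the zeros of the new section have $a\ne0$. They correspond bijectively to the $Z\in H_r(f_t)$ for which $\Omega$ vanishes on $\ker D_Zf_t$. Such a $Z$ is reduced. Otherwise, Proposition 3.5(2) and Lemma 1.2 would give $v\in\operatorname{Der}\mathcal O_Z$ with $\Theta(v)\ne0$, while $\omega_t(v)=0$.

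All the zeros thus lie over the smooth part of $H_r$. There $\sigma_{f_t}$ is a holomorphic submersion and $\xi\mapsto\xi\circ D_Zf_t$ is a complex linear injection. Eliminating these variables, we find that $e_r(f)$ is the total index of $\Omega$ as a section of the holomorphic cotangent bundle of the manifold $U=U_r(f_t)\cap\{\varrho_t<\epsilon^2\}$. On $U$,
$$\Omega=(\epsilon^2-\varrho_t)\,\partial h,\qquad h=-\log(\epsilon^2-\varrho_t)-\log\|\delta\|^2.$$
The function $h$ is proper and bounded below, and its critical set is compact. By the Poincaré–Hopf theorem, $dh$ has total index $\chi(U)=\chi_r(t)$. Passing from $dh$ to $\partial h$ multiplies indices by $(-1)^{d_r}$. ∎

Now let $f$ be weighted homogeneous with positive weights. Then $\mathbb C^*$ acts on $H_r(\mathbb C^n)$ with compact fixed locus, and $\mathcal V$ and $\mathcal E$ are equivariant. Equivariant integrals over $H_r(\mathbb C^n)$ are defined by localisation, on any equivariant resolution.

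**Corollary 6.2.** *For a weighted homogeneous, finitely determined germ of any corank in the nice dimensions,*
$$\mu_r(f)=\int_{H_r(\mathbb C^n)}e(\mathcal E)\,c_{d_r}(\mathcal V^*-\mathcal E^*).$$

*Proof.* The Euler vector field is liftable and transverse to all spheres, so all the zeros of $s_0$ lie over the origin. Since $s_0$ is $S^1$-equivariant, the localisation theorem identifies $e_r(f)$ with the equivariant integral of $e(\mathcal E)\,e(\mathcal V^*(1))$ over $\mathbb P$. The direct image of $e(\mathcal V^*(1))$ in $H_r$ is the part of degree $d_r$ of $c(\mathcal V^*)/c(\mathcal E^*)$. ∎

Suppose that $f(u,x,y)=(u,g_1,\dots,g_{\ell+2})$ has corank $\le2$. Let $w_1,\dots,w_{n-2}$ be the weights of $u$, let $a,b$ be those of $x,y$, and let $m_j$ be the degree of $g_j$. Regard a partition $\lambda$ of $r$ as the set of monomials $q$ outside a monomial ideal of $\mathbb C[x,y]$, and write $|q|$ for the weight of $q$. Let $\alpha(q)$ and $\beta(q)$ be the largest exponents with $x^{\alpha}q\in\lambda$ and $y^{\beta}q\in\lambda$. Put
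$$E_\lambda=\frac{\prod_j\prod_{q\in\lambda\setminus\{1\}}(m_j-|q|)}{\prod_iw_i\,\prod_{q\in\lambda}\big((\alpha(q)+1)a-\beta(q)b\big)\big((\beta(q)+1)b-\alpha(q)a\big)},$$
$$C_\lambda(z)=\frac{\prod_i(1-w_iz)\prod_{q\in\lambda}\big(1-(a-|q|)z\big)\big(1-(b-|q|)z\big)}{\prod_j\prod_{q\in\lambda\setminus\{1\}}\big(1-(m_j-|q|)z\big)}.$$

**Corollary 6.3.** *In this situation, $\mu_r(f)$ is the coefficient of $z^{d_r}$ in*
$$\sum_{\lambda\vdash r}E_\lambda\,C_\lambda(z).$$
*The sum is formed with the weights as indeterminates, and it is regular at positive weights.*

*Proof.* The components of $\sigma_f$ which come from $u$ vanish exactly on $\mathbb C^{n-2}\times H_r(\mathbb C^2)$. This locus has the expected codimension, and it has multiplicity one, as one sees at reduced subschemes. So the integral of Corollary 6.2 reduces to an integral over this manifold.

The latter integral is equivariant for the torus which scales $u_i,x,y$ and the last $\ell+2$ target coordinates independently. It is regular at any one-parameter subgroup with compact fixed locus. The fixed points of the torus are the monomial ideals, and their tangent weights are the factors in the denominator of $E_\lambda$ [Ha]. Localisation gives the formula. ∎

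**Example 6.4.** Consider the germ
$$(u,x,y)\mapsto(u,\ x^2+uy+u^2x,\ xy,\ y^2+x^3)$$
from [AS], with $(w,a,b)=(1,2,3)$ and $(m_1,m_2,m_3)=(4,5,6)$.

For $\lambda=\{1,x\}$ we get $E_\lambda=1$ and $C_\lambda=(1-z)^2/(1-4z)$. For $\lambda=\{1,y\}$ we get $C_\lambda=1+z$. Hence $\mu_2=9$. For $r=3$ only $\{1,x,y\}$ contributes, and $\mu_3=9$. There are no quadruple points, so the image Milnor number is $18$, in agreement with [AS].

## 7. Pathologies beyond the nice dimensions

Smoothness of the $M_r$ is a generic condition in all dimensions, while stability is not. This makes the range in Theorem 4.1 sharp.

**Theorem 7.1.** *If $n<p$ and $(n,p)$ is not nice, there is a finite unstable germ $(\mathbb C^n,0)\to(\mathbb C^p,0)$ for which every $M_r$ is empty or smooth of dimension $d_r$.*

*Proof.* We first produce an instability which survives perturbation, following Mather [Ma]. By Theorem 1.1 and Rosenlicht's theorem on rational invariants, there is a smooth $\mathcal K$-invariant subvariety $V\subset J^k(n,p)$, of codimension $c\le n$, with an invariant submersion $m\colon V\to\mathbb C$.

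Let $g$ be a finite germ with jet in $V$, and let $G(x,t)=(g(x)+t(x),t)$, where $t\in T$ and $N\ge k$. The points $(x,t)$ with $j^k(g+t)(x)\in V$ form a submanifold $V_G$ of codimension $c$, on which $m$ is a submersion. At a general point, the finite map $G$ embeds $V_G$ as a submanifold $V'$ of codimension $c+\ell\le p$.

At the image of such a point, choose a $p$-dimensional submanifold $Y$, transverse to $V'$, such that $m$ has a nondegenerate critical point on $Y\cap V'$. If $c=n$, this last condition is empty. Then $Y$ is transverse to $G$, and the manifold $X=G^{-1}(Y)$ is transverse to $V_G$. Let $f\colon X\to Y$ be the restriction of $G$.

The family of germs of $f$ at the points $(x,t)\in X$ is $\mathcal K$-equivalent to the family of germs of $g+t$ at $x$, since both define the same family of pointed fibres. So $j^kf$ is transverse to $V$, and $m\circ j^kf$ has a nondegenerate critical point on $(j^kf)^{-1}(V)$. Every small perturbation $f_t$ has such a critical point too. There $j^kf_t$ is not transverse to the level set of $m$, hence not transverse to its $\mathcal K$-orbit, and so $f_t$ is unstable.

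On the other hand, for a small representative and small $t$, the space $M_r(f_t)$ is empty whenever $r$ exceeds the multiplicity of $f$. For the remaining $r$, and for $N$ large, the section $\pi^*\sigma_{f_t}$ is transverse to zero on $R_r\times T$. By Sard's theorem, it is transverse to zero on $R_r$ for almost all $t$. The germ of such an $f_t$ at its unstable point has the required properties. ∎

## Appendix A. Algebras of small length

Let $P_m$ be the variety of ideals of colength $m$ in $\mathcal O_{\mathbb C^n,0}$. The connected group of jets of coordinate changes acts on it. The orbits are the isomorphism classes of quotient algebras, and the orbit of an algebra $A$ has dimension $n(m-1)-\dim\operatorname{Der}A$; see also [KR2].

A *family* is an irreducible, invariant, locally closed subset $W\subseteq P_m$ on which the Hilbert function is constant. We write $k$ for its embedding dimension and put
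$$c(W)=n(m-1)-\dim W.$$
This is the dimension of $\operatorname{Der}A$ for a general member $A$, minus the number of moduli of $W$. So it does not change when the same algebras are presented in any other number $n'\ge k$ of variables. For an orbit, $c=\dim\operatorname{Der}A$.

**Lemma A.1.** *Let $W\subseteq P_m$ be a family with $k\ge2$.*

1. *Suppose that $m\le6$; or that $m=7$ and $c(W)\le7$; or that $m=7$, $k\le3$ and $c(W)\le8$. Then $W$ has a dense orbit, whose algebra is graded.*
2. *If $m=8$, then $c(W)\ge7$. If moreover $k\le3$, then $c(W)\ge8$.*

*Proof.* Choose $\ell'$ such that the algebras in $W$ can be presented with $k$ generators and at most $k+\ell'$ relations. Consider the jets of high order of germs $(\mathbb C^{n'},0)\to(\mathbb C^{n'+\ell'},0)$ whose local algebra lies in $W$. They are parametrised injectively by an open subset of a vector bundle over the family $W$, presented in $n'$ variables. So they form an irreducible $\mathcal K$-invariant constructible set, of codimension
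$$(n'+\ell')(m-1)-\big(n'(m-1)-c(W)\big)=\ell'(m-1)+c(W).$$
By Theorem 1.1, it suffices to find a nice pair $(n',n'+\ell')$ for which this number is $\le n'$.

In the first two cases of (1), take $\ell'$ large and $n'=6\ell'+7$. In the third, take $\ell'=3$ and $n'=26$; we must then check that $k+3$ relations suffice. The algebras with Hilbert function $(1,3,3)$ form a Grassmannian of dimension $9$ in three variables, so they have $c\geq9$ and are excluded. By Macaulay's theorem, the number of relations is at most the number of generators of the lexicographic ideal with the same Hilbert function. This is $6$ for $(1,3,2,1)$ and $(1,3,1,1,1)$, and at most $4$ when $k=2$.

For (2), present the algebras in $k$ variables, so that $c(W)=7k-\dim W$. For $k=2$, the variety $P_8$ is irreducible of dimension $7$, with dense curvilinear locus [Br]. So $\dim W\le6$. For $k\geq3$, the dimensions of the strata with fixed Hilbert function are tabulated in [CEVV, Section 4]. In length $8$ they are at most $12,\,21,\,26,\,20,\,0$ for $k=3,4,5,6,7$, respectively. ∎

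*Proof of Proposition 3.5.* In the nice dimensions we have
$$d_5\le14,\quad d_7\le8,\quad d_8\le7\quad\text{if }\ell\le3;\qquad d_7\le7,\quad d_8\le3\quad\text{if }\ell\ge4.$$
Together with Lemma A.1, this gives:

$(*)$ *If $W\subseteq P_m$ is a family of small noncurvilinear algebras and $c(W)\le d_m$, then $m\le7$ and $W$ has a dense orbit, whose algebra is graded.*

Let $A$, of length $m$, be a component of a subscheme which is critical, or along which $f$ is stable. Every proper quotient of $A$ satisfies inequality (2). Curvilinear algebras are small, smoothable and graded, so assume that $k\ge2$.

If $\ell\le3$ and $m\ge7$, then $k\le3$. Indeed, $A$ would otherwise have the proper quotient with Hilbert function $(1,4)$, which has $\dim\operatorname{Der}=16>d_5$. If $m\ge9$, then $A$ has a small noncurvilinear proper quotient of length $8$, and its orbit contradicts $(*)$. So $A$ is small.

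By [CEVV, Theorem 1.1], a local algebra of length $\le8$ is smoothable unless its Hilbert function is $(1,4,3)$. Such an algebra has a quotient with Hilbert function $(1,4,2)$. The Euler derivation and the linear maps $\mathfrak m/\mathfrak m^2\to\mathfrak m^2$ show that this quotient has $\dim\operatorname{Der}\ge9>d_7$. So $A$ is smoothable. If $f$ is stable along the subscheme, then $A$ itself satisfies (2), and it is graded by $(*)$. This proves items (1) and (2).

For item (3), let $m\le r$, so that $d_m\ge d_r\ge0$. By $(*)$ and Noetherian induction, the small part of $P_m$ is a finite union of families, each of which is an orbit or has $c>d_m$. All of them have $c\ge0$. The subschemes of length $r$ whose components lie in given families $W_1,\dots,W_s$ form a constructible set of dimension $nr-\sum c(W_i)$. This set is a single class if all the $W_i$ are orbits. Otherwise its dimension is less than $nr-d_r=p(r-1)$.

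For item (4), Lemma A.1 shows that a small noncurvilinear family has $c\ge7$ or has a dense orbit. In the second case $c=\dim\operatorname{Der}A\ge k\ge2$, because every linear map from $\mathfrak m/\mathfrak m^2$ to the socle is a derivation. The same dimension count finishes the proof. ∎
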